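\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\lm}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\Gm}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ow}[1]{\widetilde{#1}}
\newcommand{\oh}[1]{\widehat{#1}}

\begin{document}

\title[Coverings and monodromy]{Coverings and monodromy: exact criteria for the Feller property and uniform transience}
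\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a cover of a weighted graph has the Feller property and when a regular cover is uniformly transient. A cover is Feller if and only if every subgraph of the base with a finite-sheeted lift is Feller under Dirichlet boundary conditions. The same holds for Riemannian manifolds. On a regular cover of a graph, the diagonal of the Green's function is, up to an absolute constant, the supremum of the Dirichlet Green's functions of the lifts of finite subgraphs whose monodromy group is virtually $\Z^d$ with $d\leq 2$. We also characterize the coverings of an infinite graph along which either property descends for all weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The heat kernel of a space is obtained from that of a covering space by summing over fibers. How the long-range behavior of the two heat flows compares has been examined for manifolds in \cite{Elw82, LS84, PS12} and for weighted graphs in \cite{HMW19}. Three properties have received particular attention. Stochastic incompleteness means that heat is lost in finite time, see \cite{KLW21}. The Feller property means that the heat kernel vanishes at infinity, see \cite{Aze74, PS12, Woj17}. Uniform transience, studied systematically in \cite{KLSW17}, means that the Green's function is bounded on the diagonal. It implies the Feller property.

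Pigola and Setti \cite[Problem~9.1]{PS12} asked how the Feller property of a manifold is related to that of a cover. They proved that it passes to the cover, that it descends when there are finitely many sheets, and that it need not descend otherwise; see \cite{BO11} for submersions with compact minimal fibers. For regular coverings of graphs, Hua, M\"unch and Wojciechowski \cite{HMW19} showed that the base and the cover are stochastically incomplete simultaneously, that the other two properties pass to the cover, and that both descend when there are finitely many sheets. They also found a uniformly transient cover of a graph which is not Feller. To our knowledge these are the best general results so far. They do not decide either property for an infinite-sheeted cover of a base which lacks it.

\smallskip
In this paper we replace these implications by necessary and sufficient conditions, see Theorem~\ref{t:main}. A cover of a graph, regular or not, is Feller if and only if every connected subgraph of the base which has a finite-sheeted lift is Feller with Dirichlet boundary conditions. Theorem~\ref{t:manifold} gives the same criterion for manifolds, and thus a complete answer to the question of Pigola and Setti.

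For uniform transience, the role of finite groups is taken by the groups which are virtually $\Z^d$ with $d\leq 2$. On a regular cover, the Green's function at any vertex is comparable to the largest Dirichlet Green's function of a lift of a finite subgraph with such a monodromy group, see Theorem~\ref{t:green}. The constant is absolute: it does not depend on the graph, the weights or the deck group. None of these groups can be left out, and the criterion is false without regularity, see Examples~\ref{e:small} and~\ref{e:regular}.

We then find the optimal replacement for the hypothesis of finitely many sheets. For each of the two properties, Theorem~\ref{t:descent} characterizes the coverings of an infinite graph along which the property descends for all weights. For regular coverings the two answers agree: every component of the complement of some finite set must have finite monodromy.

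The criterion for the Feller property rests on the maximum principle, applied to the sum of the largest values of the resolvent kernel on a fiber. The estimate for the Green's function has its roots in the theorem of Varopoulos \cite{Var86} on recurrent groups, and in the theorem of Tessera and Tointon \cite{TT20} that escape probabilities of simple random walks on transient vertex-transitive graphs are bounded away from zero. We use their sharp form \cite{TT24} of the finitary Gromov theorem of Breuillard, Green and Tao \cite{BGT12}. Watching a walk only on one fiber is a classical device, see \cite{LS84}. The idea of turning slow decay of convolution powers into a set of slow growth is found in Tao's inverse theorems for measures \cite{Tao17}. Here we need a version which is invariant under scaling of the weights, and a way to realize the resulting subgroup by a subgraph of the base.

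\bigskip

The paper is organized as follows. Section~\ref{s:setting} introduces graphs, subgraphs with Dirichlet conditions, and monodromy. Section~\ref{s:groups} contains the estimate for Green's functions on groups. In Section~\ref{s:coverings} we prove the results on coverings of graphs, and in Section~\ref{s:manifold} we treat the Feller property for manifolds.

\section{Setting and basic definitions}\label{s:setting}
\subsection{Laplacians and the heat equation}
A \emph{graph} $G=(X,b,m)$ consists of a countable set $X$, a symmetric function $b:X\times X\to[0,\infty)$ vanishing on the diagonal, and a measure $m:X\to(0,\infty)$. The pairs $xy$ with $b(x,y)>0$ are the \emph{edges}. As in \cite{HMW19}, graphs are connected and locally finite, and we assume that there is at least one edge. We put $\deg(x)=\sum_y b(x,y)$ and $\oh{1}_x=1_x/m(x)$. The finitely supported functions and the functions vanishing at infinity are denoted by $C_c(X)$ and $C_0(X)$. The Laplacian is
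\[ \Lp f(x)=\frac{1}{m(x)}\sum_{y\in X}b(x,y)(f(x)-f(y)). \]
Let $p_t$ be its minimal heat kernel. The \emph{Green's function} and the \emph{resolvent kernel} are
\[ g(x,y)=\int_0^\infty p_t(x,y)\,dt,\qquad r(x,y)=\int_0^\infty e^{-t}p_t(x,y)\,dt. \]

\begin{definition}
The graph $G$ satisfies
\begin{itemize}
\item[(SI)] if $\sum_y p_t(x,y)m(y)<1$ for some (all) $x\in X$ and $t>0$;
\item[(FP)] if $p_t(x,\cdot)\in C_0(X)$ for some (all) $x\in X$ and $t>0$;
\item[(UT)] if $\sup_x g(x,x)<\infty$.
\end{itemize}
These are \emph{stochastic incompleteness}, the \emph{Feller property} and \emph{uniform transience}.
\end{definition}

We work with the elliptic forms of the first two properties: (SI) holds if and only if $\sum_y r(x,y)m(y)<1$, and (FP) holds if and only if $r(x,\cdot)\in C_0(X)$. The second equivalence follows from dominated convergence and from the inequality $p_s(x,y)\geq e^{-(s-t)\deg(x)/m(x)}p_t(x,y)$ for $s\geq t$, see \cite{Woj17, HMW19}.

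\subsection{Subgraphs}
A \emph{subgraph} $U$ is a set of vertices together with a set $E_U$ of edges between them. It need not be induced. A set of vertices is identified with the subgraph it induces. We impose a Dirichlet condition on every edge which is not in $E_U$. That is, with $c_U(x)=\sum_{y:\,xy\notin E_U}b(x,y)$, we set
\begin{align*}
Q_U(f)&=\sum_{xy\in E_U}b(x,y)(f(x)-f(y))^2+\sum_{x\in U}c_U(x)f(x)^2,\\
\Lp_Uf(x)&=\frac{1}{m(x)}\Big(\deg(x)f(x)-\sum_{y:\,xy\in E_U}b(x,y)f(y)\Big).
\end{align*}
The corresponding minimal kernels are denoted by $g^U$ and $r^U$, and
\[ \cp_U(x)=\inf\{Q_U(\varphi)\ |\ \varphi\in C_c(U),\ \varphi(x)=1\}. \]
The index is dropped for $U=G$. If $U$ is induced, then $Q_U(f)=Q(f)$, where $f$ is extended by zero. We use the following standard facts, see \cite{KLW21, LP16}.

\begin{itemize}
\item[(a)] The \emph{walk in $U$} steps from $x$ to $y$ with probability $b(x,y)/\deg(x)$ and is killed when it uses an edge outside $E_U$. Started at $x$, it visits $y$ on average $\deg(y)g^U(x,y)$ times. Moreover, $\cp_U(x)=1/g^U(x,x)$, and this equals $\deg(x)$ times the probability of not returning to $x$ alive. The number of visits has mean $(\deg(y)+m(y))r^U(x,y)$ if the walk is also killed, at each visit to a vertex $z$, with probability $m(z)/(\deg(z)+m(z))$. Both kernels are symmetric and increase with $U$.
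\item[(b)] The function $v=r^U(x,\cdot)$ satisfies $(\Lp_U+1)v=\oh{1}_x$, $v\leq 1/m(x)$, $\sum vm\leq1$ and $Q_U(v)<\infty$. It is the increasing limit of functions $0\leq v_n\in C_c(U)$ with $(\Lp_U+1)v_n\leq\oh{1}_x$ and $Q_U(v-v_n)\to0$.
\item[(c)] (Maximum principle.) If $w\in C_c(U)$, $v\geq0$ and $(\Lp_U+1)(w-v)\leq0$ on $\{w>v\}$, then $w\leq v$.
\item[(d)] The \emph{length} of a path is the sum of $1/b$ over its edges. Along a path in $U$ of length $R$, a function $f$ changes by at most $(RQ_U(f))^{1/2}$. If a path of length at most $R$ starts at $x\in U$ and contains an edge outside $E_U$, then $f(x)^2\leq RQ_U(f)$, so that $g^U(x,x)\leq R$. Both bounds come from the Cauchy--Schwarz inequality and use only the terms of $Q_U(f)$ which belong to the path.
\end{itemize}

\begin{definition}
A connected subgraph $U$ satisfies (FP) if $r^U(x,\cdot)\in C_0(U)$ for some (all) $x\in U$.
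\end{definition}

By (a), this property passes to connected subgraphs. It holds whenever $g^U$ is bounded on the diagonal, since then the convergence in (b) is uniform.

\subsection{Coverings and monodromy}
A graph $\ow{G}=(\ow{X},\ow{b},\ow{m})$ is a \emph{cover} of the \emph{base} $G$ if we are given a map $\pi:\ow{X}\to X$ which sends the neighbors of each vertex bijectively onto the neighbors of its image and preserves the weights of edges and the measures of vertices. Objects on the cover carry a tilde. Lifting an edge $yz$ gives a bijection $\tau_{yz}:\pi^{-1}(y)\to\pi^{-1}(z)$.

A \emph{lift} of a connected subgraph $U$ is a component $W$ of the subgraph formed by the vertices and edges over $U$. The number of vertices of $W$ over $y\in U$ does not depend on $y$ and is the \emph{number of sheets} of $W$. If $U'\subseteq U$ is connected, then each lift of $U$ contains a lift of $U'$, which has at most as many sheets. We write $\ow{g}^U(\ow{x},\ow{x})=g^W(\ow{x},\ow{x})$, where $W$ is the lift of $U$ containing $\ow{x}$.

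The covering is \emph{regular} if its group $\Gm$ of deck transformations is transitive on fibers. In this case the stabilizer in $\Gm$ of a lift $W$ of $U$ is the \emph{monodromy group} of $U$. It is defined up to conjugacy and its order is the number of sheets of $W$.

\begin{definition}
A group is \emph{small} if it has a subgroup of finite index isomorphic to $\Z^d$ with $d\in\{0,1,2\}$.
\end{definition}

Subgroups of small groups are small. By Gromov's theorem \cite{Gro81} and the Bass--Guivarc'h formula, a finitely generated group is small if and only if it has at most quadratic growth.

\section{Green's functions on groups}\label{s:groups}
In this section we show that, on an arbitrary group, killing all jumps outside a suitable small subgroup changes the Green's function only by a bounded factor. We use the following result from \cite{TT24}. It is the case $d=2$, for Cayley graphs, of the statement recorded in \cite[Theorem~1.12(i)]{TT20}.

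\begin{theorem}[Tessera--Tointon]\label{t:TT}
There are $\eps_0>0$ and $n_0\in\N$ with the following property. If $S$ is a finite symmetric subset of a group, containing the identity, and $|S^n|\leq\eps_0n^3|S|$ for some $n\geq n_0$, then the group generated by $S$ has at most quadratic growth.
\end{theorem}

Let $\Gm$ be a countable group and let $\mu:\Gm\to[0,\infty)$ be summable with $\mu(s^{-1})=\mu(s)$. The operator
\[ A_\mu f(\gm)=\sum_{s\in\Gm}\mu(s)(f(\gm)-f(\gm s)) \]
is bounded on $\ell^2(\Gm)$ and has quadratic form $\frac12\sum_s\mu(s)\|f-f(\cdot\,s)\|^2$. For $\lm\geq0$ let
\[ \Phi_\mu(\lm)=\int_0^\infty e^{-\lm t}\langle e^{-tA_\mu}1_{\id},1_{\id}\rangle\,dt\in(0,\infty]. \]
For $\lm>0$ this is $\langle(A_\mu+\lm)^{-1}1_{\id},1_{\id}\rangle$. Since inversion reverses the order of positive operators, we get, for $\lm>0$ and then also for $\lm=0$,
\begin{equation}\label{e:monotone}
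\Phi_\nu(\lm)\geq\Phi_\mu(\lm)\quad\text{if }\nu\leq\mu,\qquad \Phi_\mu(4\lm)\geq\tfrac14\Phi_\mu(\lm).
\end{equation}

\begin{proposition}\label{p:group}
There is an absolute constant $C_0$ such that for all $\Gm$ and $\mu$ as above and all $\lm>0$, some small subgroup $H\leq\Gm$ satisfies
\[ \Phi_\mu(\lm)\leq C_0\,\Phi_\mu\big(\lm+\mu(\Gm\setminus H)\big). \]
\end{proposition}
\begin{proof}
Let $k_t=e^{-t(A_\mu+\lm)}1_{\id}$ and $\phi(t)=k_t(\id)$. The functions $k_t$ are non-negative and symmetric, have sum $e^{-\lm t}$, and satisfy $k_{s+t}=k_s*k_t$. In particular,
\begin{equation}\label{e:posdef}
\phi(t)-k_t(s)=\tfrac12\|k_{t/2}-k_{t/2}(\cdot\,s)\|^2\geq0.
\end{equation}
By the spectral theorem, $\phi$ is decreasing and convex. As $\lm>0$, the function $t^{5/4}\phi(t)$ attains its maximum at some $T>0$. Hence
\begin{equation}\label{e:T}
\phi(t)\leq(T/t)^{5/4}\phi(T)\quad\text{for all }t>0,\qquad -\phi'(T)=\frac{5}{4T}\phi(T),
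\end{equation}
and so
\begin{equation}\label{e:early}
\Phi_\mu(\lm)=\int_0^\infty\phi\leq\int_0^T\phi+4T\phi(T)\leq5\int_0^T\phi.
\end{equation}

Put $\psi=1-k_T/\phi(T)$, a symmetric function with values in $[0,1]$. By \eqref{e:posdef} and the triangle inequality, $\psi(ss')^{1/2}\leq\psi(s)^{1/2}+\psi(s')^{1/2}$. Fix an integer $n\geq\max\{n_0,(30/\eps_0)^2\}$ and let
\[ S=\{s\in\Gm\ |\ \psi(s)\leq1/(2n^2)\}. \]
This set is symmetric and contains the identity. On $S^n$ we have $\psi\leq1/2$, that is, $k_T\geq\phi(T)/2$. Therefore,
\begin{equation}\label{e:upper}
|S^n|\leq2/\phi(T).
\end{equation}

To bound $|S|$ from below, let $t=T/(5n^2)$ and $q=\sum_{s\in S}k_t(s)$. By convexity and \eqref{e:T},
\[ 1-\frac{1}{4n^2}\leq\frac{\phi(T+t)}{\phi(T)}=\sum_{s\in\Gm}k_t(s)(1-\psi(s))\leq q+\Big(1-\frac{1}{2n^2}\Big)(1-q). \]
Thus $q\geq1/2$. As $k_t\leq\phi(t)\leq(5n^2)^{5/4}\phi(T)$, it follows with \eqref{e:upper} that
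\[ |S^n|\leq4(5n^2)^{5/4}|S|\leq30n^{5/2}|S|\leq\eps_0n^3|S|. \]
By Theorem~\ref{t:TT}, the group $H$ generated by $S$ is small.

The heat equation at the identity and \eqref{e:T} give $\lm+\sum_s\mu(s)\psi(s)=5/(4T)$. Since $\psi>1/(2n^2)$ outside $H$, we obtain $\mu(\Gm\setminus H)\leq3n^2/T$. Using that $\phi$ is decreasing, and then \eqref{e:early},
\[ \Phi_\mu\big(\lm+\mu(\Gm\setminus H)\big)\geq\frac13\int_0^{T/(3n^2)}\phi\geq\frac{1}{9n^2}\int_0^T\phi\geq\frac{\Phi_\mu(\lm)}{45n^2}. \qedhere \]
\end{proof}

\section{Coverings and the heat equation}\label{s:coverings}
Throughout this section, $\ow{G}$ is a cover of $G$. It is assumed to be regular only where we say so.

\subsection{The resolvent on the base and on the cover}
For regular coverings, the heat kernel version of the next identity is proved in \cite{HMW19}. Regularity plays no role in it.

\begin{lemma}\label{l:sum}
Let $W$ be a lift of a connected subgraph $U$, let $x,y\in U$ and let $\ow{x}\in W$ lie over $x$. Then
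\[ r^U(x,y)=\sum_{\ow{y}\in W\cap\pi^{-1}(y)}r^W(\ow{x},\ow{y}), \]
and the same holds for the Green's functions.
\end{lemma}
\begin{proof}
The walk in $W$ projects to the walk in $U$, with or without the additional killing. Now apply (a).
\end{proof}

We next show that a failure of (FP) on the cover is always carried by finitely many sheets.

\begin{proposition}\label{p:extract}
If $\ow{G}$ does not satisfy (FP), then some connected subgraph $U$ of $G$ has a finite-sheeted lift and does not satisfy (FP). It can be chosen disjoint from any given finite set.
\end{proposition}
\begin{proof}
Fix $\ow{o}$ over $o\in X$ and let $u=\ow{r}(\ow{o},\cdot)$. For $y\in X$, list the values of $u$ on $\pi^{-1}(y)$ with multiplicity as $u_1(y)\geq u_2(y)\geq\dots$, adding zeros if the fiber is finite. By Lemma~\ref{l:sum},
\begin{equation}\label{e:l1}
\sum_ju_j(y)\leq1/m(o).
\end{equation}
Since $u\notin C_0(\ow{X})$, this shows that $X$ is infinite and $\ell=\limsup_{y\to\infty}u_1(y)>0$. It also shows that there is a largest $k$ with $\limsup_{y\to\infty}u_k(y)=\ell$. Choose $\theta$ and $\eps>0$ such that
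\begin{equation}\label{e:choice}
\limsup_{y\to\infty}u_{k+1}(y)<\theta<\ell,\qquad \eta:=(k-1)(\ell+\eps)+\theta<k\ell.
\end{equation}
Let $K$ be a finite set, containing $o$ and the given set, outside of which $u_1<\ell+\eps$ and $u_{k+1}<\theta$.

Let $F(y)=\{\ow{y}\in\pi^{-1}(y)\ |\ u(\ow{y})>\theta\}$. For $y\notin K$ this set has at most $k$ elements. Define a subgraph $V$ as follows. Its vertices are the $y\notin K$ with $|F(y)|=k$, and an edge $yz$ between two of them belongs to $E_V$ if $\tau_{yz}F(y)=F(z)$. By construction, every component of $V$ has a lift with at most $k$ sheets.

Suppose that $y\in V$, $z\notin K$ and $yz$ is an edge outside $E_V$. Then $u\leq\theta$ at some point of $\tau_{yz}F(y)$, for otherwise this set would equal $F(z)$. Hence
\begin{equation}\label{e:bad}
\sum_{\ow{z}\in\tau_{yz}F(y)}u(\ow{z})\leq\eta.
\end{equation}

Let $v_n\nearrow u$ be the finitely supported functions from (b) and set
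\[ s_n(y)=\sum_{\ow{y}\in F(y)}v_n(\ow{y}),\qquad w_n=(s_n-\eta)_+\in C_c(V). \]
Let $Z$ be the finite set of vertices of $V$ with a neighbor in $K$. For $y\in V\setminus Z$, we sum the inequality $(\ow{\Lp}+1)v_n\leq0$ over $F(y)$ and use \eqref{e:bad} to get
\begin{align*}
(\deg(y)+m(y))s_n(y)&\leq\sum_zb(y,z)\sum_{\ow{z}\in\tau_{yz}F(y)}v_n(\ow{z})\\
&\leq\sum_{z:\,yz\in E_V}b(y,z)w_n(z)+\deg(y)\eta.
\end{align*}
Thus $(\Lp_V+1)w_n(y)\leq0$ whenever $y\in V\setminus Z$ and $w_n(y)>0$. The function
\[ v=\frac{1}{m(o)}\sum_{z\in Z}\frac{r^V(z,\cdot)}{r^V(z,z)} \]
satisfies $(\Lp_V+1)v\geq0$, and $v\geq w_n$ on $Z$ by \eqref{e:l1}. The maximum principle gives $v\geq w_n$ on $V$. In the limit, $v\geq u_1+\dots+u_k-\eta$ on $V$.

Take $y_i\to\infty$ with $u_k(y_i)\to\ell$. Then $y_i\in V$ for large $i$ and $\liminf v(y_i)\geq k\ell-\eta>0$. So $r^V(z,\cdot)\notin C_0(V)$ for some $z\in Z$, and the component of $z$ in $V$ is the required subgraph.
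\end{proof}

\subsection{The Green's function on a regular cover}
Assume that the covering is regular and fix $\ow{o}$ over $o\in X$. For a connected subgraph $U\ni o$ and $s\in\Gm$, let $\mu_U(s)$ be $\deg(o)$ times the probability that the walk in the lift of $U$, started at $\ow{o}$, returns to $\pi^{-1}(o)$ alive and does so first at $s\ow{o}$. We write $\mu=\mu_G$.

\begin{lemma}\label{l:trace}
The function $\mu_U$ is symmetric, $\mu_U\leq\mu$ and $\mu_U(\Gm)=\deg(o)-\cp_U(o)$. Furthermore,
\[ \ow{g}^U(\ow{o},\ow{o})=\Phi_{\mu_U}(\cp_U(o)). \]
\end{lemma}
\begin{proof}
Reversing a path from $\ow{o}$ to $s\ow{o}$ and translating it by $s^{-1}$ gives a path of equal probability from $\ow{o}$ to $s^{-1}\ow{o}$. This proves symmetry. The inequality is clear, and the total mass is given by (a) after projecting to $U$. The successive visits to $\pi^{-1}(o)$ form a walk on $\Gm$ with step distribution $\mu_U/\deg(o)$. By (a),
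\[ \ow{g}^U(\ow{o},\ow{o})=\sum_{j=0}^\infty\frac{\mu_U^{*j}(\id)}{\deg(o)^{j+1}}=\int_0^\infty e^{-t\deg(o)}\sum_{j=0}^\infty\frac{t^j}{j!}\mu_U^{*j}(\id)\,dt. \]
This is the claim, as $(A_{\mu_U}+\cp_U(o))f=\deg(o)f-f*\mu_U$.
\end{proof}

The following lemma turns a subgroup of $\Gm$ into a subgraph of the base.

\begin{lemma}\label{l:cut}
For every subgroup $H\leq\Gm$ and every $\eps>0$ there is a finite connected subgraph $U\ni o$ whose monodromy group is contained in $H$ and which satisfies
\[ \cp_U(o)\leq4\big(\cp(o)+\mu(\Gm\setminus H)+\eps\big). \]
\end{lemma}
\begin{proof}
Consider the intermediate covering $\ov{\pi}:\ov{G}=H\backslash\ow{G}\to G$, with energy $\ov{Q}$, and let $\ov{o}=H\ow{o}$. Remove from $\ov{G}$ all vertices over $o$ other than $\ov{o}$. The walk in the remaining subgraph returns to $\ov{o}$ with probability $\mu(H)/\deg(o)$, so the capacity of $\ov{o}$ in this subgraph is
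\[ \kappa=\deg(o)-\mu(H)=\cp(o)+\mu(\Gm\setminus H). \]
Choose a finite set $B\ni\ov{o}$ of remaining vertices with $\cp_B(\ov{o})\leq\kappa+\eps$. Let $h(\ov{y})$ be the probability that the walk in $B$ from $\ov{y}$ reaches $\ov{o}$, and let $h=0$ outside $B$. Then $\ov{Q}(h)=\cp_B(\ov{o})$ by the Dirichlet principle.

A path in $B$ stopped at its first visit to $\ov{o}$ projects to a path of the same probability stopped at its first visit to $o$. Each such path in $G$ has exactly one lift ending at $\ov{o}$. Consequently,
\[ \sum_{\ov{y}\in\ov{\pi}^{-1}(y)}h(\ov{y})\leq1\qquad\text{for all }y\in X. \]
So $\ov{\pi}$ is injective on $\{h>1/2\}$. Let $W$ be the component of $\ov{o}$ in the subgraph induced by this set, and let $U$ consist of the images of the vertices and edges of $W$. Then $W$ is a one-sheeted lift of $U$. Closed paths in $U$ at $o$ therefore lift to paths in $\ow{G}$ from $\ow{o}$ to $H\ow{o}$, so the monodromy group of $U$ lies in $H$. Finally,
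\[ \cp_U(o)=\cp_W(\ov{o})\leq\ov{Q}\big((2h-1)1_W\big)\leq\ov{Q}\big((2h-1)_+\big)\leq4\ov{Q}(h). \qedhere \]
\end{proof}

\begin{theorem}\label{t:green}
There is an absolute constant $C$ such that, for every regular covering and every vertex $\ow{o}$ of the cover,
\[ \sup_U\ow{g}^U(\ow{o},\ow{o})\leq\ow{g}(\ow{o},\ow{o})\leq C\sup_U\ow{g}^U(\ow{o},\ow{o}). \]
Here $U$ ranges over the finite connected subgraphs of the base which contain $\pi(\ow{o})$ and have small monodromy group. Infinite values are allowed.
\end{theorem}
\begin{proof}
The first inequality follows from (a). For the second, let $\eps>0$ and $\lm=\cp(o)+\eps$. Take $H$ from Proposition~\ref{p:group} and then $U$ from Lemma~\ref{l:cut}. The monodromy group of $U$ is small. By Lemma~\ref{l:trace} and \eqref{e:monotone},
\[ \ow{g}^U(\ow{o},\ow{o})\geq\Phi_\mu(\cp_U(o))\geq\tfrac14\Phi_\mu\big(\lm+\mu(\Gm\setminus H)\big)\geq\frac{\Phi_\mu(\cp(o)+\eps)}{4C_0}. \]
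As $\eps\to0$, the numerator increases to $\Phi_\mu(\cp(o))=\ow{g}(\ow{o},\ow{o})$.
\end{proof}

\subsection{Main result}
We can now state the criteria for all three properties.

\begin{theorem}\label{t:main}
Let $\ow{G}$ be a cover of $G$.
\begin{itemize}
\item[(i)] (SI) holds for $\ow{G}$ if and only if it holds for $G$.
\item[(ii)] (FP) holds for $\ow{G}$ if and only if it holds for every connected subgraph of $G$ which has a finite-sheeted lift.
\item[(iii)] Suppose that the covering is regular. Then (UT) holds for $\ow{G}$ if and only if $\ow{g}^U(\ow{x},\ow{x})$ is bounded uniformly over all finite connected subgraphs $U$ of $G$ with small monodromy group and all $\ow{x}$ over $U$.
\end{itemize}
\end{theorem}
\begin{proof}
Lemma~\ref{l:sum} gives $\sum_yr(x,y)m(y)=\sum_{\ow{y}}\ow{r}(\ow{x},\ow{y})\ow{m}(\ow{y})$, which proves (i).

One direction of (ii) is Proposition~\ref{p:extract}. For the other, let $\ow{G}$ satisfy (FP) and let $W\ni\ow{x}$ be a lift of $U$ with $k<\infty$ sheets. By Lemma~\ref{l:sum} and (a),
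\[ r^U(x,y)\leq k\max_{\ow{y}\in\pi^{-1}(y)}\ow{r}(\ow{x},\ow{y})\longrightarrow0\quad\text{as }y\to\infty. \]

Part (iii) follows from Theorem~\ref{t:green}.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] The implications from the base to the cover in \cite{HMW19} are recovered because (FP) passes to subgraphs and $\ow{g}^U(\ow{x},\ow{x})\leq g^U(x,x)\leq g(x,x)$. The converses for finitely many sheets are extended in Theorem~\ref{t:descent}. Part (i) of the theorem merely removes regularity from the result of \cite{HMW19}.
\item[(ii)] The quantities in part (iii) can be computed from finite matrices. Let $U\neq G$ be as in the theorem, let $W\ni\ow{x}$ be a lift, and let $\Lambda\cong\Z^d$ have finite index in its stabilizer. For a character $\chi$ of $\Lambda$, the functions on $W$ with $f\circ\gm=\chi(\gm)f$ for $\gm\in\Lambda$ form a finite-dimensional space. If $f_\chi$ in this space solves $\Lp_Wf_\chi=\sum_{\gm\in\Lambda}\chi(\gm)\oh{1}_{\gm\ow{x}}$, then Fourier inversion gives $\ow{g}^U(\ow{x},\ow{x})=\int f_\chi(\ow{x})\,d\chi$, an average over a torus of dimension at most two.
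\end{itemize}
\end{remark}

For the universal cover, the monodromy group of $U$ is its fundamental group, which is free. This gives the first of two applications.

\begin{corollary}
The universal cover of $G$ satisfies (FP) if and only if every subtree of $G$ does. It satisfies (UT) if and only if $\ow{g}^U(\ow{x},\ow{x})$ is bounded uniformly over the finite connected subgraphs $U$ with at most one cycle and all $\ow{x}$ over $U$.
\end{corollary}

The second application involves neither the measure nor the vertex degrees. Let $B_R(x)$ be the union of all paths from $x$ of length at most $R$, in the sense of (d).

\begin{corollary}
Let $R>0$.
\begin{itemize}
\item[(i)] If no $B_R(x)$ has a finite-sheeted lift, then $\ow{G}$ satisfies (FP).
\item[(ii)] If the covering is regular and the monodromy group of $B_R(x)$ is not small, then $\ow{g}(\ow{x},\ow{x})\leq CR$ for $\ow{x}$ over $x$. If this holds for all $x$, then $\ow{G}$ satisfies (UT).
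\end{itemize}
\end{corollary}
\begin{proof}
A subgraph $U\ni x$ which is admissible in Theorem~\ref{t:main}~(ii) or Theorem~\ref{t:green}, respectively, cannot contain $B_R(x)$. So $g^U(x,x)\leq R$ by (d). In the first case this holds for all $x\in U$, and hence $U$ satisfies (FP). In the second case it gives $\ow{g}^U(\ow{x},\ow{x})\leq R$.
\end{proof}

The next two examples show that part (iii) of Theorem~\ref{t:main} is sharp.

\begin{example}[Every small group is needed]\label{e:small}
Let $\Gm$ be small and let $\ow{G}$ be a regular cover of a finite graph $G$ with deck group $\Gm$. Then $\ow{G}$ has at most quadratic growth, so it is recurrent. The finitely many proper connected subgraphs of $G$ have finite Green's functions by (d). Thus the failure of (UT) is detected only by $U=G$, whose monodromy group is $\Gm$.
\end{example}

\begin{example}[Regularity is needed]\label{e:regular}
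A finite connected subgraph has small monodromy group exactly when its lifts have at most quadratic growth. In this form the condition makes sense for any covering, but the criterion becomes false. Let $G$ consist of two triangles sharing a vertex, with unit weights. Its covers correspond to transitive actions of the free group on two letters $\alpha,\beta$. In the Cayley tree of this group, subdivide the edge from $\alpha^n$ to $\alpha^{n+1}$ by $n$ new vertices for each $n\geq1$, and let $\beta$ fix the new vertices. The resulting cover has exponential growth. So only proper subgraphs of $G$ are admitted, and their Green's functions are bounded. However, (UT) fails, as the middle of the $n$-th subdivided edge has capacity $O(1/n)$.
\end{example}

\subsection{Descent for all weights}
We now fix only the underlying combinatorial graphs and the map $\pi$. A \emph{weighting} is a choice of $m$ and of positive weights $b$ on the edges of the base, both lifted to the cover. We say that a property \emph{descends} for a weighting if its validity on $\ow{G}$ implies its validity on $G$. Consider the following conditions.
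\begin{itemize}
\item[(FS)] There is a finite set $K$ such that every component of $X\setminus K$ has a finite-sheeted lift.
\item[(BS)] There are a finite set $K$ and $N\in\N$ such that every finite connected subgraph of $X\setminus K$ has a lift with at most $N$ sheets.
\end{itemize}
Since $X\setminus K$ has finitely many components, (FS) implies (BS). For regular coverings they are equivalent, because the monodromy group of a component is an increasing union of monodromy groups of finite subgraphs.

\begin{theorem}\label{t:descent}
Let $\pi$ be a covering of an infinite graph.
\begin{itemize}
\item[(i)] (FP) descends for all weightings if and only if (FS) holds.
\item[(ii)] (UT) descends for all weightings if and only if (BS) holds.
\end{itemize}
If (BS) fails, there is even a weighting for which $\ow{G}$ satisfies (UT) and $G$ does not satisfy (FP).
\end{theorem}

For the proof, a \emph{chain} is a sequence of disjoint finite connected subgraphs $P_1,P_2,\dots$ together with edges $e_n=y_nx_{n+1}$, where $y_n\in P_n$ and $x_{n+1}\in P_{n+1}$. We write $P_{\geq n}$ for the union of the $P_j$ and $e_j$ with $j\geq n$, and $P=P_{\geq1}$.

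\begin{lemma}\label{l:chain}
If (FS) fails, there is a chain such that no $P_{\geq n}$ has a finite-sheeted lift. If (BS) fails, there is a chain such that every lift of $P_n$ has at least $4^n$ sheets. In both cases we may assume that deleting the vertices of $P$ from $X$ leaves no finite component.
\end{lemma}
\begin{proof}
Exhaust $X$ by finite sets $K_1\subseteq K_2\subseteq\dots$. In the first case, call a component of $X\setminus K_j$ \emph{bad} if it has no finite-sheeted lift. In the second case, call it bad if for every $N$ it contains a finite connected subgraph all of whose lifts have more than $N$ sheets. For each $j$ there are finitely many components and at least one is bad. A component containing a bad one is bad. By K\"onig's lemma there are bad components $D_1\supseteq D_2\supseteq\dots$ of $X\setminus K_1,X\setminus K_2,\dots$.

Start with $j_1=1$ and $x_1\in D_1$. Given $j_n$ and $x_n\in D_{j_n}$, take a finite connected subgraph $T_n$ of $D_{j_n}$ containing $x_n$, as specified below. Choose $j_{n+1}>j_n$ with $T_n\subseteq K_{j_{n+1}}$, and a path in $D_{j_n}$ from $T_n$ to $D_{j_{n+1}}$ with the least number of edges. Let $e_n=y_nx_{n+1}$ be its last edge and let $P_n$ be the union of $T_n$ with the rest of the path. As $P_n\subseteq D_{j_n}\setminus D_{j_{n+1}}$, this defines a chain.

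In the second case, we take $T_n$ so that all its lifts have at least $4^n$ sheets. In the first case, enumerate the fiber over $x_1$, and carry the enumeration from the fiber over $x_j$ to the fiber over $x_{j+1}$ along a fixed path in $P_j\cup e_j$. Take $T_n$ so large that its lifts through the first $n$ points over $x_n$ have at least $n$ sheets. This is possible as $D_{j_n}$ is bad. A lift of $P_{\geq n}$ contains, for some $i$, the $i$-th point over $x_j$ for all $j\geq n$. So it has at least $j$ sheets for all large $j$.

Finally, each finite component left by deleting the vertices of $P$ is adjacent to some $P_n$. Add it, with a connecting edge, to one such $P_n$. The $P_n$ remain finite by local finiteness, and the numbers of sheets do not decrease.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:descent}]
Assume (FS) and suppose that $G$ does not satisfy (FP). Proposition~\ref{p:extract}, applied to the identity covering, gives a connected subgraph of $X\setminus K$ which does not satisfy (FP). It has a finite-sheeted lift, so $\ow{G}$ does not satisfy (FP) by Theorem~\ref{t:main}.

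Assume (BS) and suppose that $G$ does not satisfy (UT). We claim that there are $\varphi\in C_c(X)$ of arbitrarily small energy with $\varphi=0$ on $K$ and $\max\varphi=1$. If $G$ is transient, take $\varphi_j\in C_c(X)$ with $\max\varphi_j=1$ and $Q(\varphi_j)\to0$. Then $\varphi_j\to0$ pointwise, and $(\varphi_j-\eps_j)_+/(1-\eps_j)$ with $\eps_j=\max_K|\varphi_j|$ will do. If $G$ is recurrent, every finite set has capacity zero. Take $\psi\in C_c(X)$ of small energy with $\psi=1$ on $K$, and a vertex $x$ outside its support, which exists as $X$ is infinite. Then take $\psi'\in C_c(X)$ of small energy with $\psi'=1$ on $K\cup\{x\}$. We may assume that both have values in $[0,1]$, and then $(\psi'-\psi)_+$ will do.

Let $U$ be a component of the support of such a $\varphi$ containing a vertex $x$ with $\varphi(x)=1$. Let $W\ni\ow{x}$ be a lift of $U$ with at most $N$ sheets, where $\pi(\ow{x})=x$. Then
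\[ 1/\ow{g}(\ow{x},\ow{x})\leq Q_W(\varphi\circ\pi)\leq NQ(\varphi), \]
so $\ow{G}$ does not satisfy (UT).

\smallskip
For the converse statements, take the chain from Lemma~\ref{l:chain} and let $|P_n|$ be the number of vertices of $P_n$. Define a weighting as follows.
\begin{itemize}
\item We put $b(e_n)=1$, and $b=2\cdot16^n|P_n|$ on the edges of $P_n$.
\item We put $m=2^{-n-3}/(n|P_n|)$ on $P_n$, and $m=1$ outside $P$.
\item On the edges with no endpoint in $P$ we choose $b$ with $\sum1/b\leq1$.
\item On the remaining edges we choose $b$ so small that $c_P\leq m/n$ on $P_n$.
\end{itemize}
Every simple path in $P_n$ then has length at most $1$.

\smallskip
\emph{Step 1: in both cases, $G$ does not satisfy (FP).} Regard $P$ as a graph in its own right, with degrees $\deg_P=\deg-c_P$ and no killing. It is recurrent by the Nash-Williams criterion, as the $e_n$ are cut edges of weight one. Each $z\in P_n$ is joined to $x_1$ by a path of length at most $2n$. By (a) and (d), the walk on this graph, from any starting point, visits $z$ on average at most $2n\deg_P(z)$ times before reaching $x_1$. The walk defining $r^P$ is this walk, killed at each visit to $z$ with probability
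\[ \frac{c_P(z)+m(z)}{\deg(z)+m(z)}\leq\frac{2m(z)}{\deg_P(z)}. \]
So it is killed before reaching $x_1$ with probability at most $\sum_n4n\,m(P_n)=1/2$. Hence $r^P(y,x_1)\geq r^P(x_1,x_1)/2$ for all $y\in P$. Thus (FP) fails for $P$, and therefore for $G$. In particular, (UT) fails for $G$.

\smallskip
\emph{Step 2: in the first case, $\ow{G}$ satisfies (FP).} Let $U\ni o$ be a connected subgraph with a finite-sheeted lift, and let $v=r^U(o,\cdot)$, extended by zero. By Theorem~\ref{t:main} it suffices to show that $v\in C_0(X)$. Outside $P$ we have $v\to0$, since $\sum vm\leq1$.

As $U$ contains no $P_{\geq n}$, the set $I$ of those $n$ for which $U$ misses an edge of $P_n\cup e_n$ is infinite. For $n\in I$, fact (d) bounds $\max_{P_n}v^2$ by twice the sum of the terms of $Q_U(v)$ which belong to vertices and edges of $P_n$. Since $Q_U(v)<\infty$, we get $\max_{P_n}v\to0$ along $I$.

Let $n<n'$ be elements of $I$ with $o\notin P_{\geq n}$, and let $x$ maximize $v$ on $P_n\cup\dots\cup P_{n'}$. If $v(x)>0$ and $x\notin P_n\cup P_{n'}$, the equation for $v$ gives
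\[ (\deg(x)+m(x))v(x)\leq\deg_P(x)v(x)+c_P(x)\|v\|_\infty, \]
so that $v(x)\leq\|v\|_\infty/n$. Hence $v\to0$ on $P$ as well.

\smallskip
\emph{Step 3: in the second case, $\ow{G}$ satisfies (UT).} Let $\varphi\in C_c(\ow{X})$ with $\ow{Q}(\varphi)\leq1$. We show that $|\varphi|\leq2$, which gives $\ow{g}(\ow{x},\ow{x})\leq4$ for all $\ow{x}$. A vertex outside $P$ is the start of an infinite simple path of length at most $1$. Lifting this path shows that $|\varphi|\leq1$ over such vertices.

Let $a_n$ be the maximum of $|\varphi|$ over $P_n$, attained at $\ow{x}$, and let $W\ni\ow{x}$ be the lift of $P_n$. It is connected and has at least $4^n|P_n|$ vertices. So at least $4^n|P_n|$ vertices of $W$ lie within $4^n|P_n|$ steps of $\ow{x}$, and $4^n$ of them lie in a single fiber. Lifting a simple path in $P_n$, we find $4^n$ distinct points over $y_n$ within $2\cdot4^n|P_n|$ steps of $\ow{x}$ in $W$. Each is joined to $\ow{x}$ by a path of length at most $4^{-n}$, so $|\varphi|\geq a_n-2^{-n}$ at each of them. Across one of the $4^n$ lifts of $e_n$ starting at these points, $\varphi$ changes by at most $2^{-n}$. Therefore $a_{n+1}\geq a_n-2^{1-n}$. Since $a_n=0$ for large $n$, we conclude that $a_n\leq2$ for all $n$.
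\end{proof}

\begin{example}[(BS) does not imply (FS)]
Attach a triangle to each vertex of a ray. Build a cover with fiber $\N$ by lifting one edge of the $n$-th triangle according to a transposition $\sigma_n$ of $\N$ and all other edges trivially, where every transposition occurs infinitely often. Each finite connected subgraph has a one-sheeted lift, while (FS) fails. So along this covering (UT) always descends, but (FP) does not.
\end{example}

\section{Covering manifolds and the Feller property}\label{s:manifold}
We now prove the analogue of Theorem~\ref{t:main}~(ii) for a Riemannian covering $\pi:\ow{M}\to M$ of connected manifolds without boundary. Neither completeness nor regularity is assumed. A \emph{lift} of a domain $\Omega\subseteq M$, that is, of a connected open set, is a component of $\pi^{-1}(\Omega)$.

Let $\Delta$ be the non-negative Laplace--Beltrami operator. For an open set $\Omega$ and $0\leq f\in C_c^\infty(\Omega)$, let $R^\Omega f$ be the minimal non-negative solution of $(\Delta+1)v=f$ in $\Omega$. It increases with $\Omega$ and is the increasing limit of the solutions of the Dirichlet problems on a smooth relatively compact exhaustion, see \cite{Gri09}. If $\Omega$ is connected, the maximum principle shows that any two such functions with $f\neq0$ are positive and comparable up to constants.

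\begin{definition}
A domain $\Omega$ satisfies \emph{(FP) in $M$} if, for some (all) non-zero $f$ as above, $R^\Omega f(y)\to0$ as $y\in\Omega$ leaves every compact subset of $M$.
\end{definition}

For $\Omega=M$ this is the usual Feller property, by the elliptic characterization of Azencott \cite{Aze74}, see \cite[Theorem~3.2]{PS12}.

\begin{theorem}\label{t:manifold}
The manifold $\ow{M}$ has the Feller property if and only if every domain in $M$ which has a finite-sheeted lift satisfies (FP) in $M$.
\end{theorem}
\begin{proof}
Let $W$ be a finite-sheeted lift of $\Omega$ and let $0\leq f\in C_c^\infty(\Omega)$. The lift $\ow{f}$ of $f$ to $W$ has compact support. Lifting an exhaustion of $\Omega$ shows that, on $W$,
\[ (R^\Omega f)\circ\pi=R^W\ow{f}\leq R^{\ow{M}}\ow{f}. \]
So if $\ow{M}$ is Feller, then $\Omega$ satisfies (FP) in $M$.

Conversely, suppose that $u=R^{\ow{M}}\ow{f}$ does not vanish at infinity, where $0\leq\ow{f}\in C_c^\infty(\ow{M})$. Let $v_n\nearrow u$ be the Dirichlet solutions on an exhaustion, extended by zero. They are continuous and compactly supported, and $(\Delta+1)v_n\leq\ow{f}$ as distributions. Write $\pi_*$ for summation over fibers. Then $(\Delta+1)\pi_*v_n\leq\pi_*\ow{f}$, so the maximum principle gives $\pi_*u\leq\sup\pi_*\ow{f}<\infty$.

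Over a small evenly covered ball, $u$ is a positive solution of $(\Delta+1)u=0$ on all but finitely many sheets. By the Harnack inequality, the series $\pi_*u$ converges locally uniformly. Hence the ordered values $u_1\geq u_2\geq\dots$ of $u$ on the fibers are continuous functions on $M$, and $u$ vanishes at infinity over every compact set. It follows that $\ell=\limsup_{y\to\infty}u_1(y)>0$. Let $k$ be maximal with $\limsup u_k=\ell$, and choose $\theta$, $\eps$ and $\eta$ as in \eqref{e:choice}. Let $K\supseteq\pi(\spt\ow{f})$ be a compact set outside of which $u_1<\ell+\eps$ and $u_{k+1}<\theta$. Define the open sets
\[ V=\{y\in M\setminus K\ |\ u_k(y)>\theta\},\qquad W=\pi^{-1}(V)\cap\{u>\theta\}. \]
As $u$ omits the value $\theta$ on $\pi^{-1}(V)$, the set $W$ is a union of components of $\pi^{-1}(V)$ and covers $V$ with $k$ sheets. Thus each component of $V$ has a finite-sheeted lift.

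Let $s=u_1+\dots+u_k$ and fix $\eta'\in(\eta,k\ell)$. Outside $K\cup V$ we have $s\leq\eta$, so
\begin{equation}\label{e:inside}
\{s\geq\eta'\}\setminus K\subseteq V.
\end{equation}
Take a compact set $K'$ containing $K$ in its interior. Then $Z=\{s\geq\eta'\}\cap\partial K'$ is a compact subset of $V$, so there is $0\leq h\in C_c^\infty(V)$ such that $v=R^Vh\geq s$ on $Z$.

The functions $s_n=\pi_*(v_n|_W)$ are continuous on $V$, increase to $s$ and satisfy $(\Delta+1)s_n\leq0$. Consider the open set
\[ D=\{y\in V\setminus K'\ |\ s_n(y)-\eta'>v(y)\}. \]
It is contained in $\{s\geq\eta'\}\cap\pi(\spt v_n)\setminus\operatorname{int}K'$, which is a compact subset of $V$ by \eqref{e:inside}. The closure of $D$ does not meet $\partial K'$, because $s_n-\eta'<v$ on $Z$. So the subsolution $s_n-\eta'-v$ vanishes on $\partial D$, and $D$ is empty by the maximum principle. Letting $n\to\infty$ gives $v\geq s-\eta'$ on $V\setminus K'$.

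Along a sequence $y_i\to\infty$ with $u_k(y_i)\to\ell$, we obtain $\liminf v(y_i)\geq k\ell-\eta'>0$. Now $v$ vanishes outside the finitely many components of $V$ which meet $\spt h$. One of these therefore does not satisfy (FP) in $M$.
\end{proof}

The set $K$ in this proof can be taken as large as we like. Applying the proof first to the identity covering, we obtain the following extension of the result of \cite{PS12} on finite coverings.

\begin{corollary}
Suppose that there is a compact set $K\subseteq M$ such that every component of $M\setminus K$ has a finite-sheeted lift. Then $\ow{M}$ has the Feller property if and only if $M$ does.
\end{corollary}

\end{document}
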